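\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ov}{\overline}
\newcommand{\W}{\overline{\mathcal{W}}}
\newcommand{\I}{\mathcal{I}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Quasimodularity of overpartition moments]
{An elementary proof of quasimodularity for overpartition rank and crank moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11F11, 11P81; Secondary: 05A19}

\begin{document}

\begin{abstract}
Bringmann, Lovejoy, and Osburn proved that the residual crank moments of
overpartitions, and certain combinations of the rank moments and their
derivatives, are quasimodular forms times the overpartition generating
function. We give a short proof of their theorem using formal power series.
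Earlier treatments of the ranks rest on generalized Lambert series identities
or on elliptic function theory. We replace these by two linear equations in
two unknowns, which handle Dyson's rank and the $M2$-rank together.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{overpartition} \cite{CL} is obtained from a partition by choosing,
for each part size, whether to overline its first copy. Overpartitions are
counted by $\ov P:=\prod_{n\ge1}(1+q^n)/(1-q^n)$, and an identity of Gauss
\cite[(2.2.12)]{An} says that
\begin{equation}\label{gauss}
\theta\,\ov P=1,\qquad\text{where}\quad
\theta:=\sum_{j\in\Z}(-1)^jq^{j^2}.
\end{equation}

Four statistics will concern us. If an overpartition has largest part $\ell$
and has $s$ parts, of which $s_o$ are odd and non-overlined, then its
\emph{rank} is $\ell-s$ and its \emph{$M2$-rank} is
$\lceil \ell/2\rceil-s+s_o-\chi$. Here $\chi$ is $1$ when the largest part is
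odd and non-overlined, and is $0$ in all other cases. The \emph{first residual
crank} is the Andrews--Garvan crank \cite{AnG} of the partition formed by the
non-overlined parts. The \emph{second residual crank} is the crank of the
partition formed by the halves of the even non-overlined parts. As is
customary, the partition of $1$ contributes $z-1+z^{-1}$ to crank generating
functions.

Write $R^{(1)}$, $R^{(2)}$, $C^{(1)}$, and $C^{(2)}$ for the generating
functions of these four statistics, in that order, with $z$ marking the
statistic and $q$ the size. The generating functions for the $k$th moments are
then given, for $d\in\{1,2\}$, by
\[
R^{(d)}(e^t;q)=\sum_{k\ge0}R^{(d)}_k\frac{t^k}{k!},\qquad
C^{(d)}(e^t;q)=\sum_{k\ge0}C^{(d)}_k\frac{t^k}{k!}.
\]
In \cite{BLO1} they are called $\ov R_k$, $\ov{R2}_k$, $\ov C_k$, and
$\ov{C2}_k$. Put $\delta_q:=q\frac{\partial}{\partial q}$ and
$\delta_z:=z\frac{\partial}{\partial z}$, and for even $a\ge2$ let
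\begin{equation}\label{Tdef}
\begin{aligned}
T^{(d)}_a:={}&(a^2-3a+2)R^{(d)}_a
+\frac{2}{d^2}\sum_{i=1}^{a/2-1}\binom{a}{2i}
\left(3^{2i}-2^{2i}-1\right)\delta_qR^{(d)}_{a-2i}\\
&+\sum_{i=1}^{a/2-1}\biggl(\binom{a}{2i}\left(2^{2i}+1\right)
+2\binom{a}{2i+1}\left(1-2^{2i+1}\right)\\
&\hspace{1.2in}+\frac12\binom{a}{2i+2}
\left(3^{2i+2}-2^{2i+2}-1\right)\biggr)R^{(d)}_{a-2i}.
\end{aligned}
\end{equation}
Finally, let $\W_k$ consist of those sums of quasimodular forms on
$\Gamma_0(2)$, of weights at most $2k$, whose constant term is zero.

Following the work of Atkin and Garvan \cite{AtG} on ordinary partitions,
Bringmann, Lovejoy, and Osburn obtained this result \cite[Theorem 1.1]{BLO1}.

\begin{theorem}\label{main1}
Let $k\ge1$ and $d\in\{1,2\}$. Then $\ov P\cdot\W_k$ contains
\begin{itemize}
\item[$(i)$] every $\delta_q^m\,C^{(d)}_{2j}$ with $m\ge0$, $j\ge1$, and
$j+m\le k$,
\item[$(ii)$] the series $T^{(d)}_{2k}$.
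\end{itemize}
\end{theorem}

The difficulty lies in part $(ii)$. In \cite{BLO1} it is deduced from two
partial differential equations, one for each rank, involving the cube of the
crank generating function. These were found in \cite{BLO2} by twice
differentiating three-variable Lambert series identities from \cite{LO} and
\cite{Ch}. The shortest earlier derivation that we know is due to Bringmann
and Zwegers \cite[Section 3]{BZ}. They express each rank generating function
through a Lerch sum, apply a heat operator, and cancel the poles with the cube
of a theta function. They then identify the outcome in a space of theta
functions, of dimension one for the rank and two for the $M2$-rank. Both
methods have been carried to higher level \cite{CDG,Zw}. With either one, the
Taylor coefficients of the resulting infinite products must still be analyzed
to reach Theorem \ref{main1}.

Our proof of part $(ii)$ bypasses these products. We multiply instead by
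\[
\Theta_d(z;q):=\sum_{j\in\Z}(-1)^jq^{j^2}z^{2j/d},
\]
and find that the coefficient of each power of $z$ can then be computed
outright. The answer is a generating function for Eisenstein series. To state
it we need the operator of \cite{BLO2},
\begin{equation}\label{Ldef}
L_d:=z(1+z)+2z(1-z)\delta_z
+(1+z)(1-z)^2\left(\frac12\delta_z^2+\frac{2}{d^2}\delta_q\right).
\end{equation}

\begin{theorem}\label{main2}
For $d\in\{1,2\}$ we have, in $\Q[z,z^{-1}][[q]]$,
\begin{equation}\label{key}
\Theta_d\cdot L_dR^{(d)}
=z(1+z)+(1-z)^3\sum_{m\ge1}\frac{m^2q^{dm}}{1-q^{dm}}\left(z^m-z^{-m}\right).
\end{equation}
\end{theorem}

\begin{remark}
Jacobi's triple product and the classical formula
$\wp'(u)=-\sigma(2u)/\sigma(u)^4$ convert \eqref{key} into the two equations
of \cite{BLO2}. What is new here is therefore this form of those equations and
its direct proof. We use neither product formula, and no complex analysis
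enters the proof of \eqref{key}.
\end{remark}

Apart from \eqref{gauss} and the basic properties of quasimodular forms, we
quote only the standard generating functions for the ranks and the crank, from
which the earlier proofs also start. Section 2 contains the proof of Theorem
\ref{main2}. In Section 3 we set $z=e^t$ and read off Theorem \ref{main1}.

\section{Proof of Theorem \ref{main2}}

For $d=1$ and $d=2$ respectively, Lovejoy \cite{Lo1,Lo2} showed that
\begin{equation}\label{rankgf}
R^{(d)}(z;q)=\ov P\left(1+2\sum_{n\ge1}
\frac{(1-z)(1-z^{-1})(-1)^nq^{n^2+dn}}{(1-zq^{dn})(1-z^{-1}q^{dn})}\right).
\end{equation}
We work in $\Q((z))[[q]]$, so that $1/(1-z)$ means $\sum_{m\ge0}z^m$. Let
$g:=\frac{1+z}{2(1-z)}=\frac12+\sum_{m\ge1}z^m$. Since
\[
2g\cdot\frac{(1-z)(1-z^{-1})x}{(1-zx)(1-z^{-1}x)}
=\frac{(z-z^{-1})x}{(1-zx)(1-z^{-1}x)}
=\sum_{m\ge1}\left(z^m-z^{-m}\right)x^m,
\]
equation \eqref{rankgf} becomes
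\begin{equation}\label{gR}
gR^{(d)}=\sum_{m\in\Z}A_{dm}z^m,
\end{equation}
where $A_0:=\ov P/2$ and, for $m\ge1$,
\[
A_m:=\ov P\sum_{n\ge0}(-1)^nq^{n^2+mn},\qquad A_{-m}:=\ov P-A_m.
\]
Thus a single sequence of power series in $q$ governs both ranks.

\begin{proof}[Proof of Theorem \ref{main2}]
Define $D_m:=m^2+4\delta_q$ and $B_m:=D_mA_m$. From $\delta_zg=z/(1-z)^2$ and
$\delta_z^2g=z(1+z)/(1-z)^3$, the product rule and \eqref{gR} give
\begin{equation}\label{LB}
d^2L_dR^{(d)}=(1-z)^3\left(d^2\delta_z^2+4\delta_q\right)\bigl(gR^{(d)}\bigr)
=(1-z)^3\sum_{m\in\Z}B_{dm}z^m.
\end{equation}

The $B_m$ have two symmetries: for all $m,r\in\Z$,
\begin{equation}\label{sym}
B_m+B_{-m}=D_m\ov P,\qquad B_{1-r}=q^rB_{1+r}.
\end{equation}
The first holds because $A_m+A_{-m}=\ov P$. The second is trivial for $r=0$,
and its cases $r$ and $-r$ are equivalent, so suppose that $r\ge1$. Shifting
the summation index, and using \eqref{gauss} when $r=1$, we get
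\begin{equation}\label{Asym}
q^rA_{1+r}=\ov P\sum_{n\ge1}(-1)^{n-1}q^{n^2+(r-1)n}=
\begin{cases}
A_{1-r}&\text{if } r\ge2,\\
A_0-\frac12&\text{if } r=1.
\end{cases}
\end{equation}
Now apply $D_{1-r}$. As $D_{1-r}(q^rf)=q^rD_{1+r}f$ for every $f$, and $D_0$
annihilates constants, \eqref{sym} follows.

For $N\in\Z$ put
\[
c_N:=\sum_{j\in\Z}(-1)^jq^{j^2}B_{N+2j}=\sum_{j\in\Z}(-1)^jq^{j^2}B_{N-2j}.
\]
These sums converge in $\Q[[q]]$, since every $B_m$ lies in that ring. By
\eqref{LB},
\begin{equation}\label{Lc}
d^2\,\Theta_d\cdot L_dR^{(d)}=(1-z)^3\sum_{m\in\Z}c_{dm}z^m.
\end{equation}
Each symmetry in \eqref{sym} yields a linear equation for $c_N$ and $c_{-N}$.
The first, together with $\sum_j(-1)^jjq^{j^2}=0$ and \eqref{gauss}, gives
\[
c_N+c_{-N}=\sum_{j\in\Z}(-1)^jq^{j^2}\left((N+2j)^2\,\ov P+4\delta_q\ov P\right)
=N^2\theta\ov P+4\delta_q\left(\theta\ov P\right)=N^2.
\]
The second, with $r=N+2j+1$, gives
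\[
c_{-N}=\sum_{j\in\Z}(-1)^jq^{j^2}B_{-N-2j}
=q^N\sum_{j\in\Z}(-1)^jq^{(j+1)^2}B_{N+2(j+1)}=-q^Nc_N.
\]
Hence $c_0=0$ and, for $N\ge1$,
\[
c_N=N^2+\frac{N^2q^N}{1-q^N},\qquad c_{-N}=-\frac{N^2q^N}{1-q^N}.
\]
Inserting these values in \eqref{Lc} and using
$(1-z)^3\sum_{m\ge1}m^2z^m=z(1+z)$, we obtain \eqref{key}.
\end{proof}

\begin{remark}
Equation \eqref{Asym} is an overpartition counterpart of Dyson's symmetry for
the rank of a partition \cite{Dy}. The passage from \eqref{Asym} to
\eqref{sym} is the coefficientwise form of an observation of Bringmann and
Zwegers \cite{BZ}: the heat operator commutes with the elliptic shift and
removes the inhomogeneous term. Our argument departs from theirs with the
introduction of the $c_N$.
\end{remark}

\section{Proof of Theorem \ref{main1}}

We need the following standard facts \cite{KZ}. One has $\W_0=\{0\}$,
$\W_k\subset\W_{k+1}$, $\W_j\W_k\subset\W_{j+k}$, and
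$\delta_q\W_k\subset\W_{k+1}$. Moreover, for $j\ge1$ the series
\[
\Phi_{2j-1}(q):=\sum_{m\ge1}\frac{m^{2j-1}q^m}{1-q^m}
\]
is a multiple of $E_{2j}-1$, where $E_{2j}$ is the normalized Eisenstein
series of weight $2j$. Therefore $\Phi_{2j-1}(q^d)\in\W_j$ for $d\in\{1,2\}$.

In particular, $E:=\delta_q\log\ov P=2\Phi_1(q)-2\Phi_1(q^2)$ lies in $\W_1$.
By \eqref{gauss} we have $\delta_q(\ov Pf)=\ov P(\delta_qf+Ef)$ and
$\delta_q(\theta f)=\theta(\delta_qf-Ef)$ for every $f$. It follows, by
induction in the last case, that
\begin{equation}\label{deriv}
\delta_q\ov P\in\ov P\cdot\W_1,\qquad
\delta_q\left(\ov P\cdot\W_k\right)\subset\ov P\cdot\W_{k+1},\qquad
\delta_q^j\theta\in\theta\cdot\W_j\quad(j\ge1).
\end{equation}

To keep track of weights, let
\[
\I:=\Bigl\{\,\sum_{r\ge2}f_rt^r\;:\;
f_r\in\W_{\lfloor r/2\rfloor}\text{ for all }r\Bigr\}\subset\C[[q,t]].
\]
This set is closed under sums, products, and multiplication by elements of
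$\C[[t]]$. If $f\in\I$, then $t^{2n}$ divides $f^n$, and so $\exp(f)$ and
$(1+f)^{-1}$ both belong to $1+\I$.

\begin{proof}[Proof of Theorem \ref{main1}]
Throughout, $z=e^t$, so that $\delta_z=\partial/\partial t$.

For part $(i)$ we use the argument of Atkin and Garvan
\cite[Section 4]{AtG} in exponential form (compare \cite{Rh}). The crank of
ordinary partitions has the generating function
$\prod_{n\ge1}(1-q^n)/\bigl((1-zq^n)(1-z^{-1}q^n)\bigr)$ \cite{AnG}. The
$d$th residual crank depends only on the non-overlined parts divisible by $d$,
which account for the factor $\prod_{n\ge1}(1-q^{dn})^{-1}$ of $\ov P$.
Consequently
\begin{align*}
\frac{C^{(d)}}{\ov P}
&=\prod_{n\ge1}\frac{(1-q^{dn})^2}{(1-zq^{dn})(1-z^{-1}q^{dn})}
=\exp\Biggl(\,\sum_{m,n\ge1}\frac{z^m+z^{-m}-2}{m}\,q^{dmn}\Biggr)\\
&=\exp\Biggl(2\sum_{j\ge1}\Phi_{2j-1}(q^d)\frac{t^{2j}}{(2j)!}\Biggr)\in1+\I.
\end{align*}
Thus $C^{(d)}_{2j}\in\ov P\cdot\W_j$ for $j\ge1$, and \eqref{deriv} takes care
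of the derivatives.

We turn to part $(ii)$. The right hand side of \eqref{key} equals
\[
z(1+z)+2\left(\frac{1-e^t}{t}\right)^3
\sum_{j\ge2}\Phi_{2j-1}(q^d)\frac{t^{2j}}{(2j-3)!}\;\in\;z(1+z)+\I.
\]
On the left, expanding $\Theta_d$ term by term and using \eqref{deriv} shows
that
\[
\ov P\,\Theta_d
=1+\sum_{j\ge1}\frac{\delta_q^j\theta}{\theta}\,\frac{(2t/d)^{2j}}{(2j)!}
\;\in\;1+\I.
\]
Dividing \eqref{key} by $\ov P\,\Theta_d$, we find that
$L_dR^{(d)}/\ov P\in z(1+z)+\I$, that is,
\begin{equation}\label{member}
L_dR^{(d)}-z(1+z)\ov P\;\in\;\ov P\cdot\I.
\end{equation}

It remains to take the coefficient of $t^a/a!$, where $a=2k$. The coefficients
of $t^r/r!$ in $z(1+z)$, $2z(1-z)$, and $(1+z)(1-z)^2$ are, respectively,
\[
u_r=2^r+1,\qquad v_r=2(1-2^r),\qquad w_r=3^r-2^r-1,
\]
except that $w_0=0$. By \eqref{Ldef}, the coefficient of $t^a/a!$ in
$L_dR^{(d)}$ is
\[
\sum_{r=0}^a\binom ar\left(u_rR^{(d)}_{a-r}+v_rR^{(d)}_{a-r+1}
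+\frac{w_r}{2}R^{(d)}_{a-r+2}+\frac{2w_r}{d^2}\,\delta_qR^{(d)}_{a-r}\right).
\]
The odd moments vanish, since \eqref{rankgf} is invariant under
$z\mapsto z^{-1}$. We may therefore take $r=2i$, $2i+1$, $2i+2$, and $2i$ in
the four terms, with $i\ge0$. The index $i=0$ contributes
$(2-2a+a(a-1))R^{(d)}_a$, which is the first term of \eqref{Tdef}. The indices
$1\le i\le a/2-1$ contribute the two sums in \eqref{Tdef}. As
$R^{(d)}_0=\ov P$, the index $i=a/2$ contributes
$u_a\ov P+2d^{-2}w_a\delta_q\ov P$. So \eqref{member} gives
\[
T^{(d)}_a+\frac{2w_a}{d^2}\,\delta_q\ov P\;\in\;\ov P\cdot\W_k.
\]
Since $\delta_q\ov P\in\ov P\cdot\W_1\subset\ov P\cdot\W_k$, part $(ii)$ is
proved.
\end{proof}

\begin{remark}
The proof produces the quasimodular forms explicitly, without recourse to a
basis of $\W_k$. For instance, the coefficient of $t^4$ gives
\[
T^{(d)}_4=6R^{(d)}_4+6R^{(d)}_2+\frac{48}{d^2}\,\delta_qR^{(d)}_2
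=\ov P\left(\frac{160E^2+32\,\delta_qE}{d^4}-\frac{8E}{d^2}
-48\,\Phi_3(q^d)\right).
\]
The last expression begins $432q^2+2784q^3+\cdots$ for $d=1$ and
$192q^3+\cdots$ for $d=2$, in agreement with a direct count of the
overpartitions of $n\le3$.
\end{remark}

\end{document}
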